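\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,times}
\usepackage{listings}
\usepackage{hyperref}

\renewcommand{\lstlistingname}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\Move}{\mathrm{Move}}
\newcommand{\Balance}{\mathrm{Balance}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\paste}{\mathrm{paste}}

\begin{document}

\title{Heads versus Tapes in Real Time:\\ $h$ Heads Need $h+1$ Tapes, and $h+2$ Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of single-head Turing machine tapes needed to simulate,
in real time, one tape with $h$ heads. Leong and Seiferas showed in 1981 that
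$4h-4$ tapes are enough. Jiang, Seiferas and Vit\'anyi showed in 1994 that two
tapes are not enough for $h=2$. They asked what happens with more heads, and
how tight the bound $4h-4$ is.

We prove that $h$ tapes are not enough for any $h\geq 2$. More generally, one
arrangement of heads on tapes simulates another without an extra head only
when it can do so by splitting its tapes into tracks. The proof adapts the
block-by-block accounting of information that Fran\c{c}ois, Jain and Magniez
used for reversing a stream.

We also give a real-time simulation with $h+2$ tapes. The optimal number of
tapes is therefore $h+1$ or $h+2$ for every $h\geq2$.
\end{abstract}

\section{Introduction}

\textbf{Background and Motivations.}
Several heads on one tape share their data, while heads on separate tapes have
to copy it. The cost of this difference has been studied since Hartmanis and
Stearns~\cite{hs65} introduced multihead tapes in 1965. If only the total
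running time counts, the cost is a constant factor: Sto\ss~\cite{st70}
simulates an $h$-head tape by $h$ single-head tapes in linear time.
Be\v{c}v\'a\v{r}~\cite{be65} raised the question for \emph{real time}, where
each operation must be completed in a constant number of steps. Meyer,
Rosenberg and Fischer~\cite{mrf67,fmr72} found the first real-time simulation,
using more than $h$ tapes. Leong and Seiferas~\cite{ls81} brought the number of
tapes down to $4h-4$.

Lower bounds have been harder to obtain. At least $h$ tapes are needed by
Aanderaa's hierarchy theorem~\cite{aa74} (see also~\cite{pss81,pssn90}), but
that argument makes no use of sharing. Paul~\cite{pa84} proved that sharing
helps on tapes of dimension two or more. For ordinary tapes, Jiang, Seiferas
and Vit\'anyi~\cite{jsv97} settled a long-standing conjecture by showing that
two single-head tapes cannot simulate a two-head tape. Their paper ends with
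open questions about more heads. How does a three-head tape compare with three
single-head tapes, or with a two-head tape plus a single-head tape? How tight
is the bound $4h-4$? To our knowledge these questions have remained open, and
for $h\geq3$ the optimal number of tapes was only known to lie between $h$ and
$4h-4$.

A lower bound must exclude every way of copying data, including coded ones.
Fran\c{c}ois, Jain and Magniez~\cite{fjm14} faced this difficulty when they
proved that reversing a read-only stream onto a read-write stream in $p$ passes
takes memory $\Omega(n/p^2)$. They cut the streams into blocks and condition on
all input blocks except one. The matching output block can then learn about the
missing block only through the small memory, unless the two heads meet there,
and they meet in only one block per pass. We carry this accounting over to
real-time machines. We force all heads of the simulator but one to be slow, and
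the slow heads then play the part of the small memory.

\smallskip

\textbf{Our results.}
In Section~\ref{sec:lower}, we determine exactly when one arrangement of heads
on tapes simulates another in real time with no extra head. This is possible
only if each simulated tape can be placed, with all its heads, on a track of a
single simulating tape (Theorem~\ref{thm:lower}). In particular, an $h$-head
tape is strictly stronger than any $h$ heads spread over two or more tapes.
This answers both parts of the question on three heads. For $h=2$ the
separation is that of~\cite{jsv97}, where it is proved for a simpler witness
language than ours.

Besides the accounting of~\cite{fjm14}, the proof uses Aanderaa's idea of
storing data at widely different rates, in the incompressibility form of Paul,
Seiferas and Simon~\cite{pss81}. Letting one head write slowly was suggested
in~\cite{jsv97}, as a possible way to separate two heads from three tapes. The
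plan of showing that the stored data is nearly static and then retrieving it is
also that of~\cite{pa84}, where the first step relies on the higher dimension.

In Section~\ref{sec:upper}, we simulate any $h$ heads by $h+2$ single-head
tapes (Theorem~\ref{thm:upper}). This improves on $4h-4$ for all $h\geq 3$, and
is within one tape of optimal. As in earlier simulations, the tape is cut
between the heads and reorganized in the background. Two new ingredients let
all heads share two spare tapes. One is a Towers of Hanoi recursion that moves
part of a tape while it is in use. The other is a scheduler that needs no
counters.

Together, the two theorems decide every comparison between arrangements of
heads, except when the simulator has exactly one extra head. We leave that case
open.

\section{Preliminaries}

All tapes are one-dimensional and infinite in both directions.

\begin{definition}[Storage]
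Let $\mu=(\mu_1,\dots,\mu_a)$ be a list of positive integers. The
\emph{storage $\mu$} has $a$ tapes over a finite alphabet of size at least two,
and tape $\tau$ carries $\mu_\tau$ heads. Initially the tapes are blank and the
heads are on cell $0$. A \emph{command} names a head, and makes it either move
by one cell or write a letter. The \emph{answer} is the list of letters then
under the heads.
\end{definition}

Thus $(h)$ is one tape with $h$ heads. We write $1^k$ for $k$ single-head tapes.

\begin{definition}[Real-time simulation]
A storage $\lambda$ \emph{simulates} $\mu$ if there is a deterministic machine,
made of a finite control and the storage $\lambda$ over any finite alphabet,
that reads commands for $\mu$ one at a time, and answers each of them correctly
in a bounded number of steps before reading the next.
\end{definition}

We call the tapes and heads of $\mu$ \emph{virtual}, and those of $\lambda$
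\emph{physical}. The alphabet of $\mu$ does not matter, since consecutive cells
can be grouped. For the same reason, a virtual tape may be given several tracks
that are written separately.

Our results can also be read as statements on languages. Consider the set of
command sequences for a binary storage $\mu$ after which the last named head
scans a $1$. It is recognized in real time with $\mu$, and any real-time
recognizer for it (which gives a verdict on each prefix) yields a simulator.
Hence $\lambda$ simulates $\mu$ exactly when it recognizes in real time all the
languages that $\mu$ does.

For a word $w$ and a set $B$ of positions, let $w_B$ be the bits of $w$ in $B$,
and $w_{-B}$ the other bits. The argument of~\cite{fjm14} starts from the
identity $\mathrm{H}(X_B|X_{-B})=|B|$ for uniform $X$. Our blocks depend on the
input, so we use its counterpart for a single word.

\begin{fact}\label{fact:inc}
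For every $N$ there is $w\in\{0,1\}^N$ with the following property. If a fixed
program computes a set $B$ from an \emph{advice} string $\alpha$, and computes
$w_B$ from $\alpha$ and $w_{-B}$, then $|B|\leq|\alpha|+\Order(\log N)$.
\end{fact}
\begin{proof}
Take $w$ of Kolmogorov complexity at least $N$, which exists by counting. We
may assume $|\alpha|\leq N$. Then $\alpha$ and $w_{-B}$ describe $w$ in
$|\alpha|+N-|B|+\Order(\log N)$ bits.
\end{proof}

\section{Simulation with no extra head}\label{sec:lower}

\subsection{Which simulations exist}

\begin{theorem}\label{thm:lower}
Let $\mu$ have $h$ heads, and let $\lambda$ have at most $h$ heads. Then
$\lambda$ simulates $\mu$ if and only if there is a map $f$ from the tapes of
$\mu$ to the tapes of $\lambda$ such that
$$\sum_{\tau:\,f(\tau)=P}\mu_\tau\leq\lambda_P
\quad\text{for every tape $P$ of $\lambda$.}$$
In particular, $1^h$ does not simulate $(h)$ when $h\geq2$.
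\end{theorem}

For instance, $(1,1,1)$, $(2,1)$ and $(3)$ have strictly increasing power,
while $(3,1)$ and $(2,2)$ are incomparable. Before the proof, we fix a
simulator and describe the commands we give to it.

\smallskip

\textbf{Commands.}
Each virtual tape has binary tracks $0,1,\dots,h$. The virtual heads are
numbered $1,\dots,h$, and head $j$ has a \emph{period} $r_j$, chosen below. The
commands form at most $2h$ \emph{phases} of $n$ \emph{rounds}. In each phase
one virtual head is \emph{active}. In round $t$ of the phase, every other head
$j$ such that $r_j$ divides $t$ moves one cell to the right and writes a fresh
bit on track $j$. The active head behaves as follows.
\begin{itemize}
\item First there is a \emph{writing phase} for each virtual tape $\tau$. One
head of $\tau$ is active, and in every round it moves right and writes a fresh
bit on track $0$. These bits form a word $x_\tau$ of length $n$.
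\item Then there is a \emph{walking phase} for each virtual head. This head is
active. It walks to a \emph{target} cell, by at most two cells per round, and
waits there until the end of the phase.
\end{itemize}
The targets will be chosen after the writing phases. The fresh bits come from
the word $w$ of Fact~\ref{fact:inc} with $N=2h^2n$, which has one position for
each phase, round and head. The value of $n$ and the targets take
$\Order(\log n)$ bits, and we include them in the advice whenever needed.

Let $\sigma$ bits suffice to encode a physical letter. Let $c\geq1$ be an
integer such that the simulator spends at most $c$ steps on a round, and at
most $c\ell$ steps on the commands that fetch a cell within distance
$\ell\geq1$ of a virtual head. It does not depend on the periods. The
\emph{$\ell$-view} of a configuration consists of the state, the positions of
the physical heads, and the contents of the cells within distance $c\ell$ of
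them. Running the simulator on each fetch gives the following.

\begin{fact}\label{fact:view}
The contents of all virtual cells within distance $\ell$ of a virtual head can
be computed from the $\ell$-view.
\end{fact}

\textbf{Constants.}
Let $K=16h\sigma c$. Choose powers of two $M,r_1,\dots,r_h$, and then $\rho$
and $\eta$, so that
$$M>3h^2K,\qquad r_1\geq64h^3\sigma KM,\qquad r_{j+1}>K^2r_j,\qquad
\rho=\frac{2K}{r_1},\qquad\eta=\frac1{4Kr_h}.$$
Last, $n$ is a large enough power of two, and $m=n/M$. In this section,
asymptotic notation refers to $n$ only. While inactive, a virtual head moves by
at most $2hn/r_1\leq m$ cells in total. Therefore any cell of $x_\tau$ can be
the target of any head of $\tau$.

\smallskip

\textbf{Slots.}
We will cut each phase into \emph{slots} of $b$ consecutive rounds. A slot is
\emph{regular} if:
\begin{enumerate}
\item[(i)] for every physical head there are a real $z$ and a \emph{velocity}
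$v$ such that, for all $1\leq t\leq b$, the head stays within distance $\eta b$
of $z+vt$ throughout round $t$ of the slot;
\item[(ii)] any two physical heads on the same tape either stay within distance
$\eta b$ throughout the slot, or stay at distance more than $2cb$ throughout
the slot.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $f$ exists, store $\tau$ on its own track of $f(\tau)$, and devote
$\mu_\tau$ heads to it.

Conversely, fix a simulator and run the writing phases. By
Lemma~\ref{lem:regular} below, each phase can be cut into slots, of length
dividing $m$, so that at most $\eta n\leq m/2$ of its rounds lie in irregular
slots. By Lemma~\ref{lem:owner}, each regular slot has an \emph{owner}, a
physical head such that all the others are slow in that slot.

Cut each $x_\tau$ into $M$ \emph{segments} of $m$ bits. For each segment, some
physical head owns slots in which at least $m/(2h)$ bits of the segment are
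written. Fix such a head. The positions in $w$ of these bits form the
\emph{block} of the segment. The \emph{home} of the segment is the cell scanned
by this head when the writing of the segment starts. The head stays within
distance $cm$ of the home while the segment is written.

Let $R$ be an interval of a physical tape, and let $R^+$ be the set of cells
within distance $2cm$ of $R$. Let $B$ be a union of blocks of segments whose
homes are in $R$. Lemma~\ref{lem:home} gives the following, at the end of the
last writing phase and at the end of any later phase.
\begin{itemize}
\item[($*$)] Some advice of at most $m/(4h)$ bits determines $B$. Together with
$w_{-B}$, it allows us to compute the state, the head positions, and the
contents of all physical cells outside $R^+$.
\end{itemize}

We first show that the homes are spread out. Let $R$ have $12cm+1$ cells and
contain the homes of $k$ segments, and let $B$ be the union of their blocks.
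Add to the advice of ($*$) the contents of $R^+$ after the writing phases. We
can then compute the whole configuration, and hence $w_B$ by
Fact~\ref{fact:view}. Fact~\ref{fact:inc} gives
$$\frac{km}{2h}\leq\frac m{4h}+16\sigma cm+\Order(\log n),
\qquad\text{so that}\qquad k\leq3K.$$

For each $\tau$, let $f(\tau)$ be a physical tape containing the homes of at
least $M/h>3hK$ segments of $x_\tau$. Consider the virtual heads one by one.
For a head on tape $\tau$, select a segment of $x_\tau$ whose home is on
$f(\tau)$, and is not within distance $6cm$ of a home selected before. This is
possible because each earlier choice excludes at most $3K$ segments. The target
of the head is the first cell of its segment.

Now run the walking phases. At the end, each selected segment lies within
distance $m$ of its virtual head, so it can be computed from the $m$-view.
Suppose that no physical head is within distance $3cm$ of its home. Apply ($*$)
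with $R$ reduced to this home and $B$ the block of this segment. The $m$-view
avoids $R^+$, so we compute $w_B$ with $m/(4h)$ bits of advice. Since
$|B|\geq m/(2h)$, this contradicts Fact~\ref{fact:inc}.

Thus every selected home has a physical head within distance $3cm$, and no head
is that close to two of them. Tape $P$ contains $\sum_{f(\tau)=P}\mu_\tau$
selected homes, so it has at least that many heads.
\end{proof}

\subsection{Why data cannot be copied}

The first lemma plays the role of the overlap lemmas of~\cite{aa74,jsv97}. We
prove it by a standard energy increment.

\begin{lemma}\label{lem:regular}
For each phase there is a power of two $b\in[n^{1/3},n^{2/3}]$ such that at
most a fraction $\eta$ of its $n/b$ slots of length $b$ are irregular.
\end{lemma}
\begin{proof}
Fix a power of two $L\geq4c/\eta$. Choose $b$ uniformly among the
$\Omega(\log n)$ powers of $L$ in the range, and then a uniform slot $J$. It is
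enough to show that $J$ is irregular with probability $\Order(1/\log n)$. Cut
$J$ into $L$ equal subslots. In a subslot, a head moves by at most
$cb/L\leq\eta b/4$ cells.

Let $v(J)$ be the vector of displacements of the physical heads during $J$,
divided by the number of rounds of $J$. Let $E(b)\in[0,hc^2]$ be the mean of
$\|v(J)\|_2^2$ over the slots of length $b$. Since $v(J)$ is the mean of
$v(J')$ over its subslots $J'$, the mean of $\|v(J')-v(J)\|_2^2$ for a given
$b$ is $E(b/L)-E(b)$. These differences telescope, so their mean over $b$ is
$\Order(1/\log n)$. By Markov's inequality, with probability
$1-\Order(1/\log n)$, all $L$ subslots satisfy $\|v(J')-v(J)\|_2\leq\eta/2$. In
that case, each head is within $\eta b/2$ of its linear interpolation at the
start of each subslot, and within $\eta b$ of it at all times. This is~(i).

Suppose that (ii) fails for two heads. Their distance changes by at most $2$
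per step, so at some moment it lies in $[\eta b,2cb]$. It then lies in
$[\eta b/2,3cb]$ throughout a subslot, which is a fraction $1/L$ of the rounds
of $J$. But for a fixed round of the phase, the distance at the start of this
round lies in $[\eta b/2,3cb]$ for only $\Order(1)$ choices of $b$. Hence (ii)
fails with probability $\Order(1/\log n)$.
\end{proof}

From now on each phase is cut as in Lemma~\ref{lem:regular}. The next lemma is
our form of Aanderaa's argument.

\begin{lemma}\label{lem:owner}
In every regular slot there is a physical head, the \emph{owner}, such that
every other physical head visits at most $\rho b$ cells.
\end{lemma}
\begin{proof}
Let $j$ be an inactive virtual head and $r=r_j$. We claim that some physical
head has a velocity with $1/(Kr)\leq|v|\leq K/r$. These ranges are disjoint for
the $h-1$ inactive heads. So the claim gives $h-1$ physical heads that each
visit at most $Kb/r_1+2\eta b+1\leq\rho b$ cells, which proves the lemma.

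Assume that the claim fails. Call a physical cell \emph{needed} if it is
visited in the first half of the slot, and is also either visited in the second
half or part of the $(b/r)$-view at the end of the slot. Let $Z$ be the set of
cells within distance $b/(Kr)$ of a physical head at the middle of the slot. We
show that every needed cell $y$ is in $Z$.

Let head $i$, with parameters $z,v$, visit $y$ in the first half. Let $i'$ be a
head that visits $y$ in the second half, or ends within distance $cb/r$ of $y$.
Possibly $i'=i$. These heads come within distance $2cb$, so by~(ii) they stay
within distance $\eta b$. At the middle of the slot, $i$ is within $\eta b$ of
$z'=z+vb/2$.
\begin{itemize}
\item If $|v|<1/(Kr)$, then $|y-z'|\leq b/(2Kr)+\eta b$.
\item Otherwise $|v|>K/r$, say $v>0$. Then $y\leq z'+\eta b$. Every cell within
distance $cb/r$ of the final position of $i'$ is at least
$z'+Kb/(2r)-cb/r-2\eta b>z'+\eta b$. So $y$ is not one of them, and $i'$ visits
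$y$ in the second half. Hence $y\geq z'-2\eta b$.
\end{itemize}
Since $\eta\leq1/(4Kr)$, we get $y\in Z$ in both cases.

Let $B$ be the positions of the $b/(2r)$ bits written by head $j$ in the first
half. The advice gives the location of the slot and, at its middle, the state,
the head positions and the contents of $Z$. Using $w_{-B}$, run the simulator
up to the start of the slot, overwrite its configuration with the advice, and
run the second half. Every cell consulted is in $Z$ or was not visited in the
first half, so we obtain the correct final $(b/r)$-view. It yields $w_B$ by
Fact~\ref{fact:view}. The advice has at most
$2h\sigma b/(Kr)+\Order(\log n)\leq b/(8r)+\Order(\log n)$ bits. As
$b\geq n^{1/3}$, this contradicts Fact~\ref{fact:inc}.
\end{proof}

The last lemma is the counterpart of the block argument of~\cite{fjm14}. Given
the rest of the input, information about a block leaves a region of tape almost
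only through the state and the slow heads.

\begin{lemma}\label{lem:home}
Let $R$ be an interval of a physical tape. Consider some regular slots of the
writing phases, in each of which the owner stays within distance $cm$ of $R$.
Let $B$ be the positions of the bits written on track $0$ in these slots. Then,
for any targets, \textup{($*$)} holds at the end of every phase.
\end{lemma}
\begin{proof}
For an integer $cm\leq y<2cm$, let $R_y\subseteq R^+$ be the set of cells
within distance $y$ of $R$. A regular slot \emph{straddles} $R_y$ if its owner
visits cells both inside and outside $R_y$. A slot straddles at most
$cb\leq cn^{2/3}$ of these sets. There are at most $2hn$ rounds, so for some
$y$ the straddling slots contain at most $2hn\cdot cn^{2/3}/(cm)=\Order(n^{2/3})$
rounds. Fix this $y$, and call the cells of $R_y$ \emph{hidden}.

The decoder goes from slot to slot. It maintains the state, the head positions,
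and the contents of all cells that are not hidden. The advice gives the hidden
cells and the slot lengths. For each slot, it says whether the slot contributes
to $B$, and which of three cases applies.
\begin{enumerate}
\item \emph{The slot is regular and its owner visits only hidden cells.} The
advice gives the final state and head positions, and the final contents of the
intervals visited by the other heads. No other cell outside $R_y$ has changed,
so the decoder skips the slot.
\item \emph{The slot is regular and its owner visits no hidden cell.} The
advice gives the initial contents of the intervals visited by the other heads.
The decoder then knows every cell visited in the slot, and runs the simulator.
\item \emph{The slot is irregular or straddles $R_y$.} The advice gives the
initial contents of the intervals visited by all heads, and the decoder runs
the simulator.
\end{enumerate}
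All slots that contribute to $B$ are in the first case. So the decoder never
uses $w_B$.

A slot costs $h\sigma\rho b+\Order(\log n)$ bits in the first two cases, and
$h\sigma cb+\Order(\log n)$ bits in the third. There are $\Order(n^{2/3})$
slots. Since $c\eta\leq\rho\leq1/(32h^3\sigma M)$, the total is at most
\[2h^2\sigma(\rho+c\eta)n+\Order(n^{2/3}\log n)
\leq\frac m{8h}+\Order(n^{2/3}\log n)\leq\frac m{4h}.\qedhere\]
\end{proof}

\section{Simulation with two extra tapes}\label{sec:upper}

By the easy direction of Theorem~\ref{thm:lower}, it is enough to simulate
$(h)$ for $h\geq2$. In this section, the constants in $\Order(\cdot)$ depend
only on $h$.

\subsection{Representation}

\textbf{Keeping the heads apart.}
We may assume that the virtual heads start from a fixed configuration, and that
their positions always satisfy $p_{i+1}-p_i\geq G$, where $G=3000$. To see
this, insert in the original tape, just before the cell scanned by each head, a
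marker of $2G+1$ special letters with recognizable ends and middle. A new head
rests in the middle of each marker. The finite control records which original
head each marker stands for. Original heads on the same cell have adjacent
markers and can be renamed freely. So any command can be served by the first or
last marker of such a group. Its head reads or writes the letter next to the
marker, or exchanges the marker with this letter. This takes a bounded number
of commands, during which no other head moves.

\smallskip

\textbf{Logical tapes.}
\emph{Gap} $i$ lies between heads $i$ and $i+1$, and has \emph{size}
$p_{i+1}-p_i$. It contains a \emph{frontier} $f_i$ between two consecutive
cells, initially in its middle. Let $f_0=-\infty$ and $f_h=+\infty$. The
\emph{logical tape} $V_i$ agrees with the virtual tape between $f_{i-1}$ and
$f_i$, and is \emph{void} elsewhere. (The blank cells at the two ends of the
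virtual tape are stored as void until a head reaches them.) Moving a frontier
by one cell means handing one letter from a logical tape to its neighbor.

At any time each $V_i$ is \emph{served} by its own physical tape. This tape
stores on one track an interval of $V_i$, the \emph{live piece}, and its head
is on cell $p_i$ of this interval. Initially the live piece is all of $V_i$.
The two remaining physical tapes are \emph{free}. The finite control knows the
current roles and tracks.

The simulator alternates $c$ \emph{background steps} with one command, where
the constant $c$ is chosen later. A command for head $i$ is executed directly
on the tape serving $V_i$. This is correct as long as no virtual head crosses a
frontier or leaves its live piece.

\smallskip

\textbf{Sweeps and frames.}
The background work is made of \emph{sweeps}. In a sweep, one free head, the
\emph{leader}, moves by one cell per step in a fixed direction, and the other
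free head moves by at most one cell per step. Both read and write under finite
control. The \emph{length} of a sweep is its number of steps. Any other
operation of bounded size takes one background step, and counts as a sweep of
length one. In $\Order(1)$ sweeps, the free heads can copy a marked interval
from one of their tapes to the other, compare two marked lengths, or mark out a
fixed rational multiple of a marked length.

A \emph{scale} is a number $m=64\cdot4^j$ with $j\geq0$. A \emph{frame} of
scale $m$ is an interval of $2m+1$ cells of a track, whose ends are marked by
brackets.

\subsection{Moving a tape while it is in use}

To move a frontier, the two serving heads have to travel to it. We first
release them, by moving the neighborhoods of the virtual heads to the free
tapes. Commands keep modifying these neighborhoods, so we proceed as in the
Towers of Hanoi. The inner part goes to a helper tape, the outer part is
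transferred while the helper serves, and the inner part then joins it.

\begin{lstlisting}[caption={$\Move(\mathit{mode},m,S,T,H)$},label=alg:move,float=ht]
If $m=64$ then do the whole move in one background step, and return
// Stage 1
Draw concentric inner frames of scale $m/4$ in the frames of $T$ and $H$
$\Move(\cut,m/4,S,H,T)$     // Moves an interval $I'$. Now $H$ serves
// Stage 2
If $\mathit{mode}=\cut$ then bracket on $S$ the interval $I$ concentric with $I'$
Transfer $I\setminus I'$ from $S$ to the same places in the frame of $T$
Redraw the inner frame of $T$ around the place left for $I'$
If $\mathit{mode}=\paste$ then erase the outer brackets of $T$
$\Move(\paste,m/4,H,T,S)$   // Now $T$ serves
// Stage 3
Erase the inner frames of $S$ and $H$
\end{lstlisting}

Algorithm~\ref{alg:move} has the following specification. Before the call, $S$
serves some $V_i$, and the heads of the free tapes $T$ and $H$ are on the left
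brackets of empty frames of scale $m$. The call moves an interval $I$ of $2m+1$
cells of $V_i$. In mode $\cut$ it chooses $I$, centered at a position that
$p_i$ takes during the call. In mode $\paste$, $I$ was chosen by an earlier
$\cut$ and fills a frame of $S$. After the call, $I$ fills the frame of $T$,
and $T$ serves $V_i$. The place left by $I$ on $S$ is an empty frame, the frame
of $H$ is empty, and the heads of $S$ and $H$ are on their left brackets. In
mode $\paste$ the brackets of $T$ are erased, so that $I$ merges with the cells
around it.

Each stage ends by bringing the free heads to the required brackets. A stage
consists of $\Order(1)$ sweeps of length at most $3m$. Adding a round trip if
necessary, we make sure that \emph{every stage contains a sweep of length at
least $m$}. The recursion needs no separate stack. Before a recursive call, the
caller writes its mode and return point at the left bracket of the frame it
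passes as helper, and the helper's head is there when the call returns.

Algorithm~\ref{alg:balance} uses $\Move$ to recenter the frontiers of the gaps
whose size is comparable to $m$. It starts and ends with an empty frame of
scale $m$ on each free tape. At its end, every $V_i$ is served from the same
tape, track and cells as at its start. The numbers $a$ and $b$ are lengths
measured on the tapes against the frames, and the search stops after $256m+1$
cells. Besides its calls to $\Move$, the algorithm makes $\Order(1)$ sweeps of
length at most $300m$.

\begin{lstlisting}[caption={$\Balance(m)$},label=alg:balance,float=ht]
For $i=1$ to $h-1$
  $S,S'\gets$ the tapes serving $V_i,V_{i+1}$;  $T,T'\gets$ the free tapes
  $\Move(\cut,m,S,T,T')$;  $\Move(\cut,m,S',T',S)$   // Now $S,S'$ are free
  $a\gets$ number of non-void cells of $V_i$ to the right of the frame of $S$
  $b\gets$ number of non-void cells of $V_{i+1}$ to the left of the frame of $S'$
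  If $a,b\leq 64m$ then report gap $i$ as short
  If $1\leq a,b\leq 256m$ then move $f_i$ cell by cell until $|a-b|\leq 1$
  $\Move(\paste,m,T',S',S)$;  $\Move(\paste,m,T,S,T')$
\end{lstlisting}

\subsection{Sharing the free tapes}

A small gap needs many calls to $\Balance$ during one sweep made for a large
gap. Sweeps must therefore be interrupted, although we store neither the time
nor the sizes of the gaps. Algorithm~\ref{alg:run} executes a sweep $s$ at
\emph{depth} $k$. It balances at increasing scales until it sees $k$ short
gaps, then advances $s$ by the scale it has reached, and starts again. The
whole background computation is $\Run(h-1,s_\infty)$, where in $s_\infty$ a
free head walks to the right forever. We set $A=10^6$.

\begin{lstlisting}[caption={$\Run(k,s)$},label=alg:run,float=ht]
If $k=0$ then execute $s$ without interruption, and return
// Every sweep below, including each part of $s$, is executed by $\Run(k-1,\cdot)$
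Mark the starting cell of the leader
Execute the first $64A$ steps of $s$, or fewer if it ends
While $s$ has not ended      // Let $t$ be its number of steps so far
  Mark the positions of the two free heads
  For $m=64,256,1024,\dots$
    Replace the previous frames, if any, by frames of scale $m$ at these marks
    $\Balance(m)$
    If at least $k$ gaps were reported short, or $4Am>t$, then exit the For loop
  Mark the cell $m$ cells ahead of the marked position of the leader
  Erase the frames; return to the marked positions and unmark them
  Execute the next $m$ steps of $s$, or fewer if it ends
\end{lstlisting}

An iteration of the While loop is a \emph{cycle}. The \emph{scale} of a cycle
is the largest $m$ it reaches, and satisfies $Am\leq t$. To test whether
$4Am>t$, the leader walks back towards its starting mark for at most
$\min(t,4Am)$ cells, measured against the frame of the other head, and returns.
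The leader erases old starting marks of this depth as it advances in $s$. It
erases old stopping marks as it walks ahead to place a new one. Thus marks left
by earlier calls are never mistaken for current ones.

At most one call to $\Run$ is active at each depth. Each depth has its own
tracks for marks, for brackets, and for the contents of the frames it draws on
the free tapes. Its remaining data has bounded size and fits in the finite
control. So we have described a machine with $h+2$ single-head tapes that spends
a bounded number of steps on each command.

\begin{theorem}\label{thm:upper}
For a large enough $c$, this machine answers all commands correctly. Hence
$1^{h+2}$ simulates every storage with $h$ heads.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:time} and~\ref{lem:service} below provide constants $C_0$ and
$D$ that do not depend on $c$. Let $C=\max(4C_0,D)$ and $c=32C$. Then, for
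every scale $m$,
\begin{equation}\label{eq:drift}
\text{$Cm$ consecutive background steps contain at most $1+m/32\leq m/16$
commands.}
\end{equation}
We argue by induction on time. In this proof and in the lemmas, the execution
is assumed to have met its specifications up to the present moment. For an
unfinished sweep or cycle, length and scale mean those reached so far.

By Lemma~\ref{lem:room}, no virtual head leaves its live piece, and
interruptions do not disturb the interrupted procedure. It remains to prove
that \emph{each frontier stays at distance at least a quarter of the size of
its gap from both heads}. Suppose that this fails for the first time now, in a
gap of size $d\geq G$ with middle $\bar p$. Let $m$ be the scale such that
$40m<d\leq160m$. Let $J$ consist of the last $Dm$ background steps, or of the
whole execution if it is shorter. By~\eqref{eq:drift}, $J$ contains at most
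$m/16$ commands.

Consider a call $\Balance(m')$ that moves this frontier at some moment of $J$.
As $a,b\geq1$, the centers of its two cut intervals are more than $2m'$ apart.
By Lemma~\ref{lem:room}, they are within $m'/16$ of the two heads. Hence
$15m'/8\leq d+m/16$, and so $m'\leq d$. The call moves the frontier towards a
point within $1$ of the middle of the two centers. This point is within
$m'/16+m/16+1\leq d/8$ of $\bar p$. Therefore, once the frontier is within
$d/8$ of $\bar p$ at a moment of $J$, it remains so until the end of $J$.

Such a moment exists. If $J$ is the whole execution, take its start. Otherwise
$J$ contains a complete call $\Balance(m)$, by Lemma~\ref{lem:service}. When
this call measures $a$ and $b$, the distances from the frontier to the two
heads lie between $(d-m/16)/4>9m$ and $161m$. So $1\leq a,b\leq256m$, and the
call brings the frontier within $d/8$ of $\bar p$.

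The frontier is thus at distance at least $3d/8$ from both heads at the end of
$J$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:time}
There is a constant $C_0$, independent of $c$, such that the following bounds
hold at every depth, interruptions included. The first $\ell$ steps of a sweep
take at most $C_0\ell$ background steps. A cycle of scale $m$, or a call to
$\Move$ or $\Balance$ at scale $m$, takes at most $C_0m$ background steps.
\end{lemma}
\begin{proof}
The total length $F(m)$ of the sweeps of $\Move$ satisfies
$F(m)\leq2F(m/4)+\Order(m)$, so $F(m)=\Order(m)$. The same bound follows for
$\Balance(m)$ and, by a geometric sum, for a cycle of scale $m$. Such a cycle
advances $s$ by $m$ steps, unless it is the last one, and in that case
$m\leq t/A$. So $\Run(k,\cdot)$ turns the first $\ell$ steps of a sweep into
sweeps of depth $k-1$ and total length $\Order(\ell)$. We conclude by induction
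on $k\leq h-1$.
\end{proof}

Consider the live pieces at the start of a sweep. We say that the sweep has
\emph{room} $\ell$ if, until it ends, every virtual head stays at distance at
least $\ell$ from both ends of its piece.

\begin{lemma}\label{lem:room}
An interval cut at scale $m$ has its center within $m/16$ of its virtual head,
until the call that pastes it returns. A sweep of length $\ell$ has room at
least $\ell/1000$. Apart from their own tracks, its interruptions access only
its live pieces, and put them back in the same physical cells. No virtual head
leaves its live piece.
\end{lemma}
\begin{proof}
An interval of scale $m$ is cut and pasted within one call to $\Balance(m)$ or
to $\Move$ at scale $4m$. So the first statement follows from
Lemma~\ref{lem:time} and~\eqref{eq:drift}. In particular, $I'$ lies strictly
inside $I$ in Algorithm~\ref{alg:move}. A live piece is always either a whole
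logical tape or such an interval, which gives the last statement.

We prove the other two by descending induction on the depth. The sweep
$s_\infty$ has infinite room. Let $s$ be a sweep of depth $k\geq1$, length
$\ell$ and room at least $\ell/1000$. A call $\Balance(m)$ made by $\Run(k,s)$
has $Am\leq\ell$, so $s$ has room at least $1000m$. The call accesses only
logical cells within distance $300m$ of the virtual heads. These cells are in
the live pieces of $s$, and the call puts them back. The steps of $s$ use only
free heads and never access these pieces. So $s$ resumes as if it had not been
interrupted.

It remains to bound the room of the sweeps of depth $k-1$ made by $\Run(k,s)$.
\begin{itemize}
\item A sweep in a stage of $\Move$ at scale $m'$ has length at most $3m'$.
Each of its live pieces is one of $s$, or a cut interval of scale at least
$m'/4$. So it has room at least $m'/8$.
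\item Any other sweep of $\Balance(m)$ has length at most $300m$. Each of its
live pieces is one of $s$, or a cut interval of scale $m$. So it has room at
least $m/2$.
\item The remaining sweeps have length at most $\ell$, and the same live pieces
as $s$.\qedhere
\end{itemize}
\end{proof}

Lemma~\ref{lem:room} also tells us what the reports mean. When $\Balance(m)$
examines a gap of size $d$, we have $\max(a,b)\leq d\leq a+b+3m$, where $a$ and
$b$ are the untruncated counts. Therefore
\begin{equation}\label{eq:short}
d\leq64m\ \Longrightarrow\ \text{the gap is reported short}\
\Longrightarrow\ d\leq131m.
\end{equation}

\begin{lemma}\label{lem:service}
There is a constant $D$, independent of $c$, such that the following holds
under~\eqref{eq:drift}. Let $J$ be an interval of $Dm$ background steps, at the
end of which some gap has size in $(40m,160m]$. Then $J$ contains a complete
call $\Balance(m)$.
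\end{lemma}
\begin{proof}
Stop the execution at the end of $J$. Let $u\leq h-2$ be the number of gaps
whose size is then at most $40m$. At least $u+1$ gaps then have size at most
$160m$. We start with two observations.
\begin{itemize}
\item[(a)] \emph{At a depth $k>u$, a complete cycle that is contained in $J$
and starts with $t\geq Am$ calls $\Balance(m)$.} Indeed, let $m'\leq m/4$. Then
$4Am'\leq t$. By~\eqref{eq:drift} and~\eqref{eq:short}, a gap reported short at
scale $m'$ has final size at most $131m/4+m/16<40m$. So at most $u$ gaps are
reported, and the For loop continues.
\item[(b)] \emph{At depth $u+1$, a cycle that meets $J$ has scale at most
$4m$.} Suppose that its scale is $q\geq16m$. At most $q/16+m/16$ commands occur
between its start and the end of $J$. So $u+1$ gaps had size at most
$160m+q/8\leq64(q/4)$ throughout its call $\Balance(q/4)$. They were all
reported short, and the For loop should have ended there.
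\end{itemize}

Call a subinterval of $J$ \emph{idle} if it contains no complete call
$\Balance(m)$. We prove, for $k=u+1,\dots,h-1$, that an idle interval contained
in a single call $\Run(k,s)$ has fewer than $D_km$ steps, for a constant $D_k$
independent of $c$. The whole background computation is one call of depth
$h-1$. So the lemma follows, with $D$ the largest value of $D_{h-1}$ over all
$u$.

The initial steps of $\Run(k,s)$ and the cycles that start with $t<Am$ advance
$s$ by $\Order(m)$ steps. By Lemma~\ref{lem:time}, they take $\Order(m)$
background steps. By~(a), the idle interval contains none of the later cycles
entirely, so it meets at most two of them. It is therefore enough to show that
it spends $\Order(m)$ steps in each cycle. For $k=u+1$, this follows from~(b)
and Lemma~\ref{lem:time}.

Let $k>u+1$ and $\Lambda=D_{k-1}m$, where we may assume $\Lambda>64$. The cycle
is a sequence of sweeps of depth $k-1$. By induction, the idle interval spends
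fewer than $\Lambda$ steps in each of them. So, apart from fewer than
$2\Lambda$ steps at its ends, it covers a sequence of consecutive complete
sweeps, each of length less than $\Lambda$. By Lemma~\ref{lem:time}, it remains
to show that their total length is $\Order(\Lambda)$.

Call a stage of $\Move$ in this cycle \emph{large} if its scale is at least
$\Lambda$. A large stage contains a sweep of length at least $\Lambda$, so our
sequence contains no large stage entirely. It thus consists of parts of at most
two large stages, each with $\Order(1)$ sweeps, and of sweeps from one stretch
of the cycle without large stages. Such a stretch contains $\Order(1)$ sweeps,
together with at most one of the following: a single call to $\Move$ at a scale
below $\Lambda$, or the iterations of the For loop at scales below $\Lambda$.
Both have total length $\Order(\Lambda)$, and the $\Order(1)$ other sweeps of
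our sequence are each shorter than $\Lambda$.
\end{proof}

\section*{Open problems}

We do not know whether $h+1$ single-head tapes can simulate an $h$-head tape,
even for $h=2$. This question also appears in~\cite{jsv97}. With one extra
tape, Lemma~\ref{lem:owner} leaves two fast heads, and two fast heads can copy
data. In the other direction, Algorithm~\ref{alg:move} needs two free tapes to
release a single head.

The delay $c$ of our simulation grows quickly with $h$, because each depth of
Algorithm~\ref{alg:run} multiplies the running time by a constant. It would be
interesting to know whether $h+\Order(1)$ tapes over a fixed alphabet allow a
delay polynomial in $h$.

\end{document}
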